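\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Tt}{\mathbb T}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Signatures and Conway functions of links in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We define signatures of C-complexes in any compact oriented 3-manifold, indexed by the complex Lagrangians in the homology of the boundary, and prove a Murasugi--Tristram inequality for all of them. This extends the concordance theorem of Cimasoni and Turaev for quasi-cylinders to their derived and multivariable signatures, and removes their assumption on the second homology. We also prove a Fox--Milnor theorem whose factors are independent of the additional parameters, and characterize the two-variable Alexander--Conway polynomials of knots in a thickened surface.
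\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to strengthen the concordance theorems of Cimasoni and Turaev \cite{CT}. Their setting is a quasi-cylinder, that is, an oriented 3-manifold $M$ with a submodule $V\subset H_1(\partial M;R)$ mapping isomorphically onto $H_1(M;R)$. Assuming $H_2(M;\Zz)=0$, they construct polynomials and signatures of homologically trivial links which depend on a form $\psi$ on $V$. For smoothly concordant links and in one variable, they prove a Fox--Milnor condition, and the equality of the signatures away from the zeros of the polynomials \cite[Theorems 5.2 and 6.1]{CT}. They leave open the behavior under concordance of the derived and the multivariable signatures, and the realization problem for their polynomial \cite[Sections 6.2, 7.5 and 3.4]{CT}.

Our main result holds in every compact connected oriented 3-manifold $M$. To a C-complex $F$ for a $\mu$-colored link, a point $\omega\in(S^1\setminus\{1\})^\mu$ and a Lagrangian $P\subset H_1(\partial M;\Cc)$, we assign a signature $\sigma_F(\omega,P)$ and a nullity $\eta_F(\omega,P)$. They depend only on the link and on the relative homology classes of the surfaces forming $F$. The signatures of \cite{CT}, derived or not, correspond to suitable choices of $P$. We prove that
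$$
|\sigma_{F'}(\omega,P)-\sigma_F(\omega,P)|+|\eta_{F'}(\omega,P)-\eta_F(\omega,P)|\le-\chi(S)
$$
for every $P$ and every locally flat colored cobordism $S\subset M\times[0,1]$ which is homologically compatible with $F,F'$ and whose components meet both ends. The only condition on $\omega$ is that it is not a zero of an integral Laurent polynomial $f$ with $f(1,\dots,1)=\pm1$. For $\mu=1$ this condition is optimal. In a quasi-cylinder we also determine the dependence on the homology class of $F$. It disappears when $P$ is a direct sum over the components of $\partial M$, so we obtain link invariants with no assumption on $H_2(M;\Zz)$.

We prove two further results. First, the Conway functions of concordant colored links in any compact quasi-cylinder, computed from compatible C-complexes, satisfy $f\bar f\,\Omega_{F,\psi}=f'\bar f'\,\Omega_{F',\psi}$ with integral polynomials $f,f'$ which \emph{do not depend on $\psi$}. Second, the three necessary conditions of \cite[Section 3.4]{CT} on the polynomial $\Delta(t,s)$ of a knot in a thickened surface are not sufficient in positive genus. They become sufficient once we require $\Delta(1,s)$ to be a square.

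For $M=S^3$, the inequality above is due to Conway, Nagel and Toffoli \cite[Theorem 1.2]{CNT}, following \cite{CF,Vir,NP}; see \cite{CFP,CCS} for later developments in $S^3$, and \cite{Gil} for rational homology spheres. We use their twisted signature method and two of their results. Degtyarev, Florens and Lecuona \cite{DFL} proved the concordance invariance of the slope of a link, and hence of a quotient of two Conway functions. This is a precursor of our results when $M$ is a knot exterior. For closed thickened surfaces, Boden, Chrisman and Gaudreau \cite{BCG} defined two signature functions depending on a Seifert surface, which belong to our family. They obtained obstructions to virtual sliceness, a notion that we do not treat; see also \cite{CM,Kre}. The use of Lagrangians as boundary conditions is familiar from the theory of $\eta$-invariants \cite{KL}.

Section \ref{sec:forms} contains the definition of the signatures, and Section \ref{sec:twisted} some homological computations. The inequality is proved in Section \ref{sec:cob} and the Fox--Milnor theorem in Section \ref{sec:Conway}. Section \ref{sec:boundary} deals with non-connected boundaries, and Section \ref{sec:real} with realization.

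Throughout, $M$ is a compact connected oriented 3-manifold, possibly closed, and $I=[0,1]$. Boundaries are oriented with the outward normal first. Unless we say otherwise, homology has complex coefficients, and intersection numbers are antilinear in the first argument.

\section{Hermitian forms of C-complexes}\label{sec:forms}

\subsection{C-complexes}
A \emph{$\mu$-colored link} is an oriented link in $\Int M$ partitioned into non-empty sublinks $L_1,\dots,L_\mu$. A \emph{C-complex} for $L$ is a connected union $F=F_1\cup\dots\cup F_\mu\subset\Int M$ of connected Seifert surfaces for the $L_i$ which meet only in disjoint clasps. A clasp is an arc of transverse intersection of $F_i$ and $F_k$ with one end on $L_i$ and the other on $L_k$. The \emph{class} of $F$ is the sequence of the $[F_i]\in H_2(M,L_i;\Zz)$. Every sequence of classes with boundaries $[L_i]$ is realized: represent the classes by connected Seifert surfaces, and isotope these into a C-complex as in \cite[Lemma 1]{Cim} and \cite[Section 7.2]{CT}.

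Let $N$ be a closed regular neighborhood of $F$, which is a handlebody, and let $C$ be the closure of $M\setminus N$. Set $H=H_1(F)=H_1(N)$ and $n=\dim H$, and let $d\colon H\to H_1(M)$ be induced by inclusion.

The complex $F$ deformation retracts onto a graph $\Gamma$ which has each clasp as an edge and meets $L$ only at the ends of the clasps. Given $\eps\in\{\pm1\}^\mu$, push $\Gamma$ off $F$ along a vector field pointing to the $\eps_i$-side of each $F_i$, and then on to $\partial N$. This gives the usual push-off $a\mapsto a^\eps$ of \cite{Cim,CF}. Set $\Tt=(S^1\setminus\{1\})^\mu$. For $\omega\in\Tt$, define
$$
p^\eps=\prod_{i=1}^\mu(1-\omega_i^{\eps_i})^{-1},\qquad j\colon H\to H_1(\partial N),\quad ja=\sum_\eps p^\eps a^\eps .
$$
(This normalization also occurs in \cite{DFL}.) We have $\overline{p^\eps}=p^{-\eps}$ and $\sum_\eps p^\eps=1$. Hence $ja$ is homologous to $a$ in $N$.

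\subsection{Forms associated with Lagrangians}
Set $\DD_F=H_2(M,F\cup\partial M)=H_2(C,\partial C)$. The intersection pairing between $H_1(C)$ and $\DD_F$ is non-singular. For $B\in\DD_F$, write $\partial B=b_B-w_B$ with $b_B\in H$ and $w_B\in H_1(\partial M)$. A pair $(b,w)$ arises in this way if and only if $b$ and $w$ are homologous in $M$. The classes with $b_B=0$ form the subspace $H_2(M,\partial M)$. If $\tilde v$ is a 1-cycle $v$ of $\partial M$ pushed slightly into $M$, then
\begin{equation}\tag{1.a}
\tilde v\cdot B=v\cdot w_B .
\end{equation}
For disjoint integral 1-cycles $a,b$ in $\Int M$ and 2-chains with $\partial A=a-v$ and $\partial B=b-w$, where $v,w\subset\partial M$, counting the ends of $A\cap B$ gives $a\cdot B-b\cdot A=v\cdot w$. Moreover, the flow used to define the push-off carries $(a^\eps,b)$ back to $(a,b^{-\eps})$. Summing over $\eps$, we get for all $A,B\in\DD_F$
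\begin{equation}\tag{1.b}
jb_A\cdot B-\overline{jb_B\cdot A}=w_A\cdot w_B .
\end{equation}

A \emph{Lagrangian} is a subspace $P\subset H_1(\partial M)$ equal to its orthogonal for the skew-Hermitian intersection form. Let $U_P$ be its image in $H_1(M)$. By (1.a),
\begin{equation}\tag{1.c}
\text{a class $B\in H_2(M,\partial M)$ annihilates $U_P$ if and only if $w_B\in P$.}
\end{equation}
Set $H_P=d^{-1}(U_P)$. For $a,b\in H_P$, choose $B\in\DD_F$ with $b_B=b$ and $w_B\in P$, and put
$$
h_P(a,b)=ja\cdot B .
$$
This form is well defined by (1.c) and Hermitian by (1.b). We define
$$
\sigma_F(\omega,P)=\sgn h_P,\qquad \eta_F(\omega,P)=\nul h_P+\codim(U_P+dH),
$$
the codimension being taken in $H_1(M)$. For $M=S^3$, these are the signature and nullity of \cite{CF}. The next lemma explains the extra term in $\eta_F$.

\begin{lemma}\label{lemma:nullity}
The number $\eta_F(\omega,P)$ is the dimension of the space of all $B\in\DD_F$ such that $w_B\in P$ and $ja\cdot B=0$ for every $a\in H$.
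\end{lemma}
\begin{proof}
The map $B\mapsto b_B$ sends this space to the radical of $h_P$. By (1.c), its kernel is the annihilator of $U_P+dH$. To see that it is onto, let $b$ be in the radical and choose $B$ with $b_B=b$ and $w_B\in P$. The functional $a\mapsto ja\cdot B$ on $H$ vanishes on $d^{-1}(U_P)$. It is therefore equal to $a\mapsto da\cdot B_0$ for some $B_0\in H_2(M,\partial M)$ annihilating $U_P$. Then $B-B_0$ is a preimage of $b$.
\end{proof}

\subsection{The case of quasi-cylinders}\label{sub:quasi}
Let $(M,V)$ be a quasi-cylinder over a commutative ring $R\ne0$, and identify $H_1(M;R)$ with $V$. Recall from \cite{CT} that $lk_V(a,b)=a\cdot B$, where $\partial B=b-w$ and $w\in V$. The bilinear Seifert forms $\vartheta^\eps(a,b)=lk_V(a^\eps,b)$ satisfy
\begin{equation}\tag{1.d}
\vartheta^\eps(a,b)-\vartheta^{-\eps}(b,a)=da\cdot_{\partial M}db
\end{equation}
by \cite[Lemma 7.2]{CT}. Take now $R=\Rr$, a subspace $U$ of $V_\Cc=V\otimes\Cc$, and a Hermitian form $\psi$ on $U$. Consider on $d^{-1}(U)$ the Hermitian form
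\begin{equation}\tag{1.e}
\sum_{\eps_1=1}\Big[\prod_i(1-\omega_i^{\eps_i})\,\vartheta^\eps+\prod_i(1-\bar\omega_i^{\eps_i})\,(\vartheta^\eps)^T\Big]+\psi\circ(d\times d).
\end{equation}
For $U=V_\Cc$, its signature is the one defined in \cite[Sections 6.1 and 7.5]{CT}. For $\mu=1$ and $U$ defined over $\Rr$, it is the derived signature of \cite[Section 6.2]{CT}.

\begin{lemma}\label{lemma:dictionary}
There is a Lagrangian $P$, depending only on $V,U,\psi$ and $\omega$, such that $U_P=U$ and the form \textup{(1.e)} is a positive multiple of $h_P$ for every $F$.
\end{lemma}
\begin{proof}
Set $\rho=\prod_i|1-\omega_i|^2$ and $\gamma=(1-\omega_1)^{-1}$. By (1.d), the value of (1.e) on $(a,b)$ is
$$
\rho\,\big(lk_V(ja,b)-\gamma\,da\cdot db\big)+\psi(da,db).
$$
The kernel $\LL$ of $H_1(\partial M)\to H_1(M)$ is a Lagrangian complementary to $V_\Cc$, so it pairs non-singularly with $V_\Cc$. Let $P$ consist of the sums $y+z$ with $y\in U$ and $z\in\LL$ such that
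$$
x\cdot z=\rho^{-1}\psi(x,y)-\gamma\,x\cdot y\quad\text{for all }x\in U.
$$
Then $U_P=U$ and $\dim P=\dim V_\Cc$. The intersection number of two elements $y'+z'$ and $y+z$ of $P$ is $(1-\gamma-\bar\gamma)\,y'\cdot y=0$. Thus $P$ is a Lagrangian. Finally, (1.a) gives $h_P(a,b)=lk_V(ja,b)+da\cdot z$ whenever $db+z\in P$. So (1.e) equals $\rho\,h_P$.
\end{proof}

\section{Twisted homology}\label{sec:twisted}

\subsection{The neighborhood of a C-complex}
We equip $M\setminus L$ with the following local system of rank one. It is trivialized over $M\setminus F$, and the unit section on the positive side of $F_i$ is $\omega_i$ times the continuation of the unit section on the negative side. \emph{The homology and the Betti numbers $b_k$ of exteriors of links and surfaces are always twisted.} The coefficients are constant on $C$, and in particular on $\partial N$ and $\partial M$. Since $\omega_i\neq1$, a meridian is acyclic, and so is any circle bundle whose fibers are meridians.

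Let $E$ be the exterior of $L$ in $M$ and set $N_L=N\cap E$. Push the interior of $F_i\times1$ into $N\times I$ to obtain a properly embedded surface $\widetilde F_i$, in such a way that each clasp gives one transverse double point. Let $Q$ be the exterior of $\widetilde F=\bigcup_i\widetilde F_i$ in $N\times I$. The local system extends to $Q$, and it is trivialized away from the traces of the pushes, in particular on $N\times0$. Let
$$
D=N\cup_{\partial N}N_L\subset\partial Q
$$
be the exterior of $L\times1$ in $\partial(N\times I)$.

These constructions, and that of $j$, also make sense when the $\omega_i$ are replaced by indeterminates $t_i$, and $\Cc$ by a field $\Ff$ containing $\Qq(t_1^{1/2},\dots,t_\mu^{1/2})$. In that case $\tau$ denotes Reidemeister torsion, with the convention that a meridian of color $i$ has torsion $(t_i-1)^{-1}$. We write $\doteq$ for equality up to a sign and a monomial in the $t_i^{\pm1/2}$.

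\begin{lemma}\label{lemma:local}
For both kinds of coefficients, $Q$ and $D$ are acyclic, and $ja$ vanishes in $H_1(N_L)$ for all $a\in H$. Over $\Ff$, we have $\tau(D)\doteq\prod_i(t_i-1)^{c_i-\chi(F_i)}$, where $c_i$ is the number of clasps on $F_i$.
\end{lemma}
\begin{proof}
Cut each $F_i$ along disjoint proper arcs avoiding the clasps into discs containing at most one clasp each. The arcs thicken to discs which cut $N$ into balls. Accordingly, $(N\times I,\widetilde F)$ is cut into 4-balls, each containing an unknotted disc or the cone on a Hopf link, along 3-balls containing an unknotted arc. Hence both $Q$ and $D$ are assembled from pieces homotopy equivalent to a meridian or to a product of two meridians, glued along spaces homotopy equivalent to meridians. All of these are acyclic, so $Q$ and $D$ are acyclic. The tori have torsion $\doteq1$. In $F_i$, the number of discs without a clasp minus the number of arcs is $\chi(F_i)-c_i$. The formula for $\tau(D)$ follows by multiplicativity.

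The boundary $\partial_L$ of the tubular neighborhood of $L$ is acyclic, so it remains to show that $ja=0$ in $H_1(N_L,\partial_L)$. Write $a=\sum_e a_e e$ as a combination of edges of $\Gamma$. The trace of the push-off, truncated at $\partial_L$, is a relative homology from $a^\eps$ to $\sum_e a_eu_e^\eps\,(e\cap N_L)$. Here $u_e^\eps$ is the flat section along $e$ obtained by continuing the unit section from the side $\eps$. Given $e$, choose $i$ with $e\subset F_i$. Changing $\eps_i$ from $-1$ to $1$ multiplies $u_e^\eps$ by $\omega_i$ and $p^\eps$ by $-\omega_i^{-1}$. Therefore $\sum_\eps p^\eps u_e^\eps=0$ for every $e$.
\end{proof}

\subsection{The exterior of the link}
Let $H_\partial\subset H$ be the preimage under $d$ of the image of $H_1(\partial M)$. Let $\nu$ be the dimension of the kernel of $j\colon H\to H_1(C)$.

\begin{lemma}\label{lemma:betti}
We have $b_2(E)\ge1+b_2(M)-b_3(M)-n+\dim H_\partial+\nu$.
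\end{lemma}
\begin{proof}
The annihilator of $H_2(M)$ in $H_1(M)$ is the image of $H_1(\partial M)$. Hence the last map in the exact sequence
$$
0\to H_3(M)\to H_3(N,\partial N)\to H_2(C)\to H_2(M)\to H_2(N,\partial N)
$$
has rank $n-\dim H_\partial$. So the right-hand side of the inequality is $b_2(C)+\nu$. Now consider the Mayer--Vietoris sequence
$$
H_2(\partial N)\to H_2(C)\oplus H_2(N_L)\to H_2(E)\to H_1(\partial N)\to H_1(C)\oplus H_1(N_L).
$$
We have $b_2(\partial N)=1$. Also $b_2(N_L)\ge1$, since $H^0(N_L)=0$ and so $H^0(\partial N)$ injects into $H^1(N_L,\partial N)\cong H_2(N_L)$. As $j\colon H\to H_1(\partial N)$ is injective, Lemma \ref{lemma:local} shows that the kernel of the last map has dimension at least $\nu$. Thus $b_2(E)\ge b_2(C)+\nu$.
\end{proof}

\section{Signatures and cobordism}\label{sec:cob}

\subsection{Colored cobordisms}
A \emph{cobordism} from $L$ to $L'$ is a union $S=S_1\cup\dots\cup S_\mu$ of compact oriented locally flat surfaces properly embedded in $\Int M\times I$, with $\partial S_i=(L'_i\times1)-(L_i\times0)$, which meet only in transverse double points. Thus $\chi(S)$ is $\sum_i\chi(S_i)$ minus the number of double points. By a component of $S$ we mean a component of some $S_i$. A \emph{concordance} is a cobordism consisting of disjoint annuli, each joining $M\times0$ to $M\times1$.

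C-complexes $F,F'$ for $L,L'$ are \emph{compatible} with $S$ if each cycle $(F_i\times0)+S_i-(F'_i\times1)$ is zero in $H_2(M\times I;\Zz)$. Given $F$ and $S$, this condition determines the class of $F'$, and a compatible $F'$ always exists. If $H_2(M;\Zz)=0$, the condition is empty. Objects associated with $F'$ will carry a prime.

Set $\Lambda=\Zz[t_1^{\pm1},\dots,t_\mu^{\pm1}]$. Let $\Tt_!$ be the set of $\omega\in\Tt$ at which no $f\in\Lambda$ with $f(1,\dots,1)=\pm1$ vanishes. It is dense in $\Tt$. We need two results of \cite{CNT}. Both hold in the topological category, for coefficients twisted by a homomorphism to $\Zz^\mu$ and by $\omega$.

\begin{itemize}
\item[(A)] \cite[Lemma 2.16]{CNT} If the integral homology of a finite CW-pair vanishes in degrees $\le k$, then so does its twisted homology for $\omega\in\Tt_!$.
\item[(B)] \cite[Proposition 4.10]{CNT} Let the boundary of a compact oriented 4-manifold be a plumbing of trivial circle bundles over closed connected oriented surfaces, where the signs of the plumbings between any two surfaces add up to zero. Suppose that each fiber is sent to a standard generator of $\Zz^\mu$. Then the twisted and untwisted signatures of the 4-manifold agree for all $\omega\in\Tt$.
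\end{itemize}

\subsection{An isotropic subspace}
On the space $G=\{(a,a')\in H_\partial\oplus H'_\partial: da=d'a'\}$, consider the form
$$
g\big((a,a'),(b,b')\big)=ja'\cdot B'-ja\cdot B,
$$
where $b_B=b$, $b_{B'}=b'$ and $w_B=w_{B'}$. It is well defined and Hermitian by (1.a) and (1.b). Its definition involves no Lagrangian, but it agrees with $(-h_P)\oplus h'_P$ on $G\cap(H_P\oplus H'_P)$ for every $P$. This will allow us to treat all $P$ at once.

\begin{lemma}\label{lemma:key}
Let $F,F'$ be compatible with a cobordism $S$ each of whose components meets $M\times0$. Assume that $\omega\in\Tt_!$, or that $S=L\times I$ and $\omega\in\Tt$. Then $g$ vanishes on a subspace $K\subset G$ with
$$
2\dim K\ge n-n'+\chi(S)+2(\dim H'_\partial+\nu').
$$
\end{lemma}
\begin{proof}
Let $X$ be the exterior of $S$ in $M\times I$; normal bundles exist by \cite[Section 9.3]{FQ}. Let $\widehat E=E\cup(\partial M\times I)\cup E'$ be the exterior of $\partial S$ in $\partial(M\times I)$. The local systems on $E$ and $E'$, together with the trivial one on $\partial M\times I$, define a local system on $\widehat E$. It extends to $X$ by means of intersection numbers with 3-chains bounded by the cycles $F_i+S_i-F'_i$.

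Attach $N\times I$ and $N'\times I$ to $M\times I$, by identifying $N\times0$ with $N\subset M\times0$ and $N'\times0$ with $N'\subset M\times1$. The result is homeomorphic to $M\times I$, and the exterior of $\widetilde F\cup\widetilde F'$ in it is
$$
W=Q\cup_N(M\times I)\cup_{N'}Q'.
$$
It carries a local system which is trivial on $M\times I$. Each of $\partial X$ and $\partial W$ is the union of $\widehat E$ and an acyclic plumbed manifold, glued along acyclic tori. Let $\lambda_X$ and $\lambda_W$ be the twisted intersection forms of $X$ and $W$.

\smallskip
\emph{Claim 1:} $\sgn\lambda_X=\sgn\lambda_W$.

The manifold $X\cup_{\widehat E}(-W)$ is the exterior, in the double of $M\times I$, of the closed connected surfaces $\widetilde F_i\cup S_i\cup-\widetilde F'_i$. These are null-homologous, so all their intersection and self-intersection numbers vanish. The double has signature zero, and by Novikov additivity so does the exterior. By (B), its twisted signature is zero too. Since $\partial\widehat E$ is acyclic, the twisted signature is additive along $\widehat E$ (see \cite[Proposition 2.13]{CNT}). This gives the claim.

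\smallskip
By Lemma \ref{lemma:local} and excision,
\begin{equation}\tag{3.a}
H_*(W)\cong H_*(W,Q\sqcup Q')\cong H_*(M\times I,N\sqcup N'),
\end{equation}
with constant coefficients on the right. So each $A\in H_2(W)$ has a boundary $a'-a$, where $a\in H$ and $a'\in H'$ are subject only to $da=d'a'$. The classes with zero boundary form a subspace $Z\cong H_2(M)$.

\smallskip
\emph{Claim 2:} $Z$ is isotropic for $\lambda_W$, and $Z^\perp/Z$ is isometric to $(G,\pm g)$.

Represent $A$ by a chain $\alpha$ in $M\times I$ with $\partial\alpha=ja'-ja$. By Lemma \ref{lemma:local}, $\partial\alpha$ bounds a twisted chain $q$ in $(Q\cup Q')\cap\partial W$. The cycle $\alpha-q$ represents $A$ in $H_2(W)$. Hence the image of $A$ in $H_2(W,\partial W)$ is represented by $\alpha$ alone. Slide $\partial\alpha$ into the interior of $C\sqcup C'$ and make $\alpha$ disjoint from $Q\cup Q'$.

Now let $\beta$ be a 2-chain in $\partial(M\times I)$ with boundary in $N\sqcup N'$. The corresponding element $[\beta]\in H_2(W)$ is represented by the sum of $\beta$ and a chain in $Q\cup Q'$, and the latter misses $\alpha$. Pushing $\beta$ slightly into $M\times I$, we find
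$$
\lambda_W(A,[\beta])=\pm\,\partial\alpha\cdot_{\partial(M\times I)}\beta,
$$
with a universal sign. For a cycle $\beta$ in $M\times1$ this is $\pm d'a'\cdot\beta$. Thus $A\in Z^\perp$ if and only if $(a,a')\in G$. For $B,B'$ as in the definition of $g$, take for $\beta$ the chain $(B'\times1)-(B\times0)$, completed by a cylinder over $w_B$ in $\partial M\times I$. Since $M\times0$ has the opposite orientation in $\partial(M\times I)$, we obtain $\pm(ja'\cdot B'-ja\cdot B)$. This proves the claim.

\smallskip
\emph{Claim 3:} $b_1(\widehat E)-b_1(X)\ge b_2(E')$.

The kernel of $H_1(X;\Zz)\to H_1(M;\Zz)$ is generated by the meridians of the components of $S$, all of which are represented in $E$. As $H_1(E;\Zz)\to H_1(M;\Zz)$ is onto, $H_k(X,E;\Zz)=0$ for $k\le1$. By (A), the twisted map $H_1(E)\to H_1(X)$ is onto. If $S=L\times I$, this is true for every $\omega$. The map factors through $H_1(\widehat E)$, so $b_1(\widehat E)-b_1(X)$ is at least the dimension of the cokernel of $H_1(E)\to H_1(\widehat E)$. Since $H_0(E)=0$, this cokernel is
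$$
H_1(\widehat E,E)\cong H_1(E',\partial M)\cong H_1(E',\partial E')\cong H^2(E'),
$$
as claimed.

\smallskip
For $Y=X,W$, duality and the exact sequence
$$
H_2(Y)\to H_2(Y,\partial Y)\to H_1(\widehat E)\to H_1(Y)\to H_1(Y,\partial Y)\to0
$$
give $\rk\lambda_Y=\chi(Y)+2b_1(Y)-b_1(\widehat E)$. We have $\chi(X)=\chi(M)-\chi(S)$. By (3.a), $\chi(W)=\chi(M)+n+n'-2$ and $b_3(W)=b_3(M)$. Choose a maximal isotropic subspace $\widetilde K\subset H_2(W)$ containing $Z$. Using Claims 1 and 3 and Lemma \ref{lemma:betti}, we get
\begin{align*}
2\dim\widetilde K&=2b_2(W)-\rk\lambda_W-|\sgn\lambda_W|\\
&\ge2b_2(W)-\rk\lambda_W-\rk\lambda_X\\
&=\chi(W)+2b_3(W)-\chi(X)+2\big(b_1(\widehat E)-b_1(X)\big)\\
&\ge n+n'-2+\chi(S)+2b_3(M)+2b_2(E')\\
&\ge n-n'+\chi(S)+2\big(b_2(M)+\dim H'_\partial+\nu'\big).
\end{align*}
By Claim 2, we may take $K=\widetilde K/Z$.
\end{proof}

\subsection{The inequality}

\begin{thm}\label{thm:main}
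Let $M$ be a compact connected oriented 3-manifold. Let $F,F'$ be C-complexes compatible with a cobordism $S\subset M\times I$ each of whose components meets $M\times0$. Then for all $\omega\in\Tt_!$ and all Lagrangians $P\subset H_1(\partial M;\Cc)$,
$$
|\sigma_{F'}(\omega,P)-\sigma_F(\omega,P)|+\eta_{F'}(\omega,P)-\eta_F(\omega,P)\le-\chi(S).
$$
If $S=L\times I$, this holds for all $\omega\in\Tt$.
\end{thm}
\begin{proof}
Take $K$ as in Lemma \ref{lemma:key}, let $K'$ be its projection to $H'_\partial$, and set $K_P=K\cap(H_P\oplus H'_P)$. An element of $K$ lies in $K_P$ as soon as its second coordinate lies in $H'_P$. Therefore
$$
\dim(H'_P+K')=\dim H'_P+\dim K-\dim K_P .
$$
Let $A\subset H_P$ be a maximal negative definite subspace for $h_P$. Let $A'\subset H'_P$ be the sum of the radical of $h'_P$ and a maximal positive definite subspace. The space $J=K_P\cap(A\oplus A')$ satisfies
\begin{equation}\tag{3.b}
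\dim J\ge\dim K_P+\dim A+\dim A'-\dim H_P-\dim H'_P .
\end{equation}

If $(a,a')\in J$, then $h_P(a,a)=h'_P(a',a')$. This forces $a=0$, and $a'$ to lie in the radical of $h'_P$. In particular $d'a'=0$, so for $B'\in\DD_{F'}$ the number $ja'\cdot B'$ depends only on $b_{B'}\in H'_\partial$. The resulting functional on $H'_\partial$ vanishes on $H'_P$, and it vanishes on $K'$ because $K$ is isotropic. It vanishes identically only if $ja'=0$ in $H_1(C')$. Hence
\begin{equation}\tag{3.c}
\dim J\le\nu'+\dim H'_\partial-\dim H'_P-\dim K+\dim K_P .
\end{equation}
Comparing (3.b) with (3.c) and applying Lemma \ref{lemma:key}, we obtain
$$
2(\dim A+\dim A'-\dim H_P)\le2(\nu'+\dim H'_\partial-\dim K)\le n'-n-\chi(S).
$$
Since $\codim(U_P+dH)=\codim U_P+\dim H_P-n$, and likewise for $F'$, we have
\begin{align*}
\eta_F+\sigma_F&=2(\dim H_P-\dim A)-n+\codim U_P,\\
\eta_{F'}+\sigma_{F'}&=2\dim A'-n'+\codim U_P .
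\end{align*}
Thus $(\eta_{F'}+\sigma_{F'})-(\eta_F+\sigma_F)\le-\chi(S)$. Exchanging the roles of positive and negative subspaces gives the same inequality for $\eta-\sigma$.
\end{proof}

If the components of $S$ meet both ends, we can also apply the theorem to the reversed cobordism. This gives the inequality of the introduction and the following statements.

\begin{cor}\label{cor:conc}
\textup{(i)} For all $\omega\in\Tt$, the numbers $\sigma_F(\omega,P)$ and $\eta_F(\omega,P)$ depend on $F$ only through $L$ and the class of $F$.

\textup{(ii)} If $F,F'$ are compatible with a concordance, their signatures and nullities agree for all $P$ and all $\omega\in\Tt_!$.

\textup{(iii)} In a quasi-cylinder over $\Rr$ with $H_2(M;\Zz)=0$, all the derived and multivariable signatures of \cite{CT} are topological concordance invariants at every $\omega\in\Tt_!$, for all values of the other parameters.
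\end{cor}
\begin{proof}
In (i) and (ii) we have $\chi(S)=0$, with $S=L\times I$ in (i). Statement (iii) follows from (ii) and Lemma \ref{lemma:dictionary}.
\end{proof}

\subsection{Remarks}
1. Theorem 6.1 of \cite{CT} follows from (iii). Indeed, if the forms (1.e) of both links are non-degenerate at $\omega$, we can move $\omega$ into $\Tt_!$ without changing their signatures.

2. For $\mu=1$, the set $\Tt_!$ cannot be enlarged, whatever $M$ and $P$ are. For $\omega\in\Tt\setminus\Tt_!$, there is a slice knot with non-zero Levine--Tristram signature at $\omega$ \cite{CL,NP}. If $F$ is a Seifert surface for this knot in a ball in $M$, then $\sigma_F(\omega,P)$ is the classical signature for every $P$.

3. The proof of (i) uses no list of moves relating C-complexes. It is therefore independent of the correction made to that list in \cite{DMO}.

\section{The Conway function}\label{sec:Conway}

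In this section, $H_1(\partial M;\Qq)\to H_1(M;\Qq)$ is onto and $\partial M\ne\emptyset$, as is the case for any quasi-cylinder. By duality, $H_2(M;\Zz)$ is then generated by the components of $\partial M$. Intersection numbers are now bilinear. We write $z_i=t_i^{1/2}-t_i^{-1/2}$, and a bar denotes the involution $t_i^{1/2}\mapsto t_i^{-1/2}$.

\subsection{A universal formula}\label{sub:univ}
Let $(M,V)$ be a quasi-cylinder over $R$, and let $\psi$ be a bilinear form on $V$ with values in a commutative ring containing $R$. Let $\Theta^\eps$ and $\Psi$ be the matrices of $\vartheta^\eps$ and $\psi\circ(d\times d)$ in a basis $a_1,\dots,a_n$ of $H_1(F;\Zz)$. Let $c$ be the number of clasps and $\ell=\sum_{i<k}lk(L_i,L_k)\in\Zz$, so that $c\equiv\ell\pmod2$. In the variables $t_i^{1/2}$, the Conway function of \cite[Section 7.4]{CT} is
$$
\Omega_{F,\psi}=(-1)^{(c-\ell)/2}\prod_iz_i^{\chi(\bigcup_{k\ne i}F_k)-1}\det(-A_F+\Psi),
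$$
where, with $t^{\eps/2}=\prod_it_i^{\eps_i/2}$,
$$
A_F=\sum_{\eps_1=1}\eps_2\cdots\eps_\mu\big(t^{\eps/2}\Theta^\eps+(-1)^\mu t^{-\eps/2}(\Theta^\eps)^T\big).
$$
For $\mu=1$, the Alexander--Conway polynomial of \cite[Section 3.2]{CT} is
$$
\Delta_{F,\psi}=\det(t^{1/2}\Theta-t^{-1/2}\Theta^T+t^{-1/2}\Psi),\qquad\Theta=\Theta^+.
$$

Let $\LL$ now denote the kernel of $H_1(\partial M;\Ff)\to H_1(M;\Ff)$. For a complement $P$ of $\LL$, the pair $(M,P)$ is a quasi-cylinder over $\Ff$, and we set
$$
\nabla_F(P)=(-1)^{n+(c-\ell)/2}\prod_iz_i^{c_i-\chi(F_i)}\det\big(lk_P(a_k,ja_l)\big)_{k,l}.
$$

A single choice of $P$ accounts for all $R,V$ and $\psi$, as follows. Let $r$ be the order of the cokernel of $H_1(\partial M;\Zz)\to H_1(M;\Zz)$. It is invertible in $R$, and by duality it is the order of the torsion subgroup of $H_1(M;\Zz)$. So $H_1(M;\Zz[1/r])$ is free, and we can fix a quasi-cylinder structure $V_0$ over $\Zz[1/r]$ and a basis of $V_0$. Let $\Theta_0^\eps$ and $\mathbf d$ be the corresponding matrices of $\vartheta^\eps$ and $d$. Let $\mathbf s$ be a square matrix of size $\rk V_0$ whose entries are new indeterminates, which we adjoin to $\Ff$. By (1.a), there is a complement $P_{\mathbf s}$, the graph of a map $V_0\otimes\Ff\to\LL$, for which the matrix in $\nabla_F(P_{\mathbf s})$ is
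\begin{equation}\tag{4.a}
\sum_\eps p^{-\eps}\Theta_0^\eps+\mathbf d^T\mathbf s\,\mathbf d .
\end{equation}
We have
$$
z_1\cdots z_\mu\,p^{-\eps}=\eps_1\cdots\eps_\mu\,t^{\eps/2}\quad\text{and}\quad\chi\Big(\bigcup_{k\ne i}F_k\Big)-1+n=c_i-\chi(F_i).
$$
By (1.a) and (1.d), the differences $\Theta^\eps-\Theta_0^\eps$ and $(\Theta^\eps)^T-\Theta^{-\eps}$ are pulled back by $d$ from forms independent of $F$. Consequently $\Omega_{F,\psi}$ is obtained from $\nabla_F(P_{\mathbf s})$ by a substitution for $\mathbf s$ which does not depend on $F$. For $\mu=1$, the same holds for $(-1)^{m-1}z_1^{-1}\Delta_{F,\psi}$, where $m$ is the number of components of $L$.

\subsection{Reidemeister torsion}
We next fill in $\partial M$ algebraically, in the spirit of Lescop's Alexander function \cite{Les}. Fix a complement $P$ of $\LL$. Let $\mathcal B$ be the complex with zero differential which is $P$ in degree 1 and $H_2(\partial M;\Ff)$ in degree 2. Fix a basis of $\mathcal B$ and represent it by cycles in $\partial M$. For a space $Y\supset\partial M$, let $Y^P$ be the mapping cone of $\mathcal B\to C_*(Y;\Ff)$. Homologous choices of cycles change this cone by a unipotent isomorphism.

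\begin{lemma}\label{lemma:torsion}
The complex $E^P$ is acyclic if and only if $\nabla_F(P)\neq0$. In this case $\tau(E^P)\doteq\delta\,\nabla_F(P)$, where $\delta\in\Ff\setminus\{0\}$ is independent of $L$ and $F$.
\end{lemma}
\begin{proof}
The complex $M^P$ has the homology of a 3-sphere, with generators given by a point and by $[M,\partial M]$. Let $\delta$ be its torsion for these generators. We apply the multiplicativity of torsion \cite[Theorem 3.2]{Mil2} to three exact sequences.

The first one is $0\to C^P\to M^P\to C_*(N,\partial N)\to0$. It shows that the homology of $C^P$ consists of $H_0=\Ff$ and $H_1\cong H_2(N,\partial N)=H_1(N)^*$, the isomorphism being $x\mapsto lk_P(\,\cdot\,,x)$. The integral homology of $N$ and of $(N,\partial N)$ is free, so their torsions are $\pm1$ in integral bases. Hence $\tau(C^P)=\pm\delta$ for the basis dual to $a_1,\dots,a_n$.

The second one is $0\to C_*(N)\to C_*(D)\to C_*(N_L,\partial N)\to0$. Since $D$ is acyclic, $H_{k+1}(N_L,\partial N)\cong H_k(N)$, and $\tau(N_L,\partial N)\doteq\tau(D)$ in the corresponding bases. By Lemma \ref{lemma:local}, the element of $H_2(N_L,\partial N)$ corresponding to $a_l$ has boundary $ja_l$.

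The third one is $0\to C^P\to E^P\to C_*(N_L,\partial N)\to0$. In the bases just chosen, its connecting maps are the identity of $\Ff$ and the matrix $\big(lk_P(a_k,ja_l)\big)$, the latter going from degree 2 to degree 1. So $E^P$ is acyclic exactly when this matrix is invertible, and then $\tau(E^P)\doteq\delta\,\tau(D)\det\big(lk_P(a_k,ja_l)\big)$. We conclude by Lemma \ref{lemma:local}.
\end{proof}

\subsection{The Fox--Milnor theorem}
For Alexander polynomials of links in $S^3$, and up to units, the following result is due to Kawauchi \cite{Kaw}. In \cite[Theorem 5.2]{CT}, the factor is allowed to depend on $\psi$, and the condition is empty when one of the two polynomials vanishes. Our proof uses Milnor's duality argument \cite{Mil1}; the signatures then remove the indeterminacy.

\begin{thm}\label{thm:FM}
Let $F,F'$ be compatible with a concordance $S\subset M\times I$. There are $f,f'\in\Lambda$ with $f(1,\dots,1)=f'(1,\dots,1)=1$ such that
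$$
f\bar f\;\Omega_{F,\psi}=f'\bar f'\;\Omega_{F',\psi}
$$
simultaneously for all $R$, $V$ and $\psi$. The same relation holds for $\nabla(P)$ and, if $\mu=1$, for the Alexander--Conway polynomials. If $S=L\times I$, we may take $f=f'=1$.
\end{thm}
\begin{proof}
By Section \ref{sub:univ}, it suffices to treat $\nabla(P)$ for $P=P_{\mathbf s}$. Let $X$ be the exterior of $S$, with the local system of Lemma \ref{lemma:key} taken over $\Ff$. The pairs $(X,E)$ and $(X,E')$ have the homotopy type of finite CW-pairs. All torsions below are homotopy invariant up to $\doteq$, because the units of $\Lambda$ are the signed monomials.

Since $S$ is a concordance, $H_*(X,E;\Zz)=0$. After integral changes of bases, the torsion of $C_*(X,E;\Zz)$ can thus be computed from a system of minors of the boundary matrices which are all $\pm1$. The same minors over $\Lambda$ take the value $\pm1$ at $(1,\dots,1)$. So $(X,E)$ is acyclic over $\Ff$, and $\tau(X,E)\doteq f/f'$ with $f,f'$ as in the statement. The rest of $\partial X$ is a product cobordism between $\partial E$ and $\partial E'$, so duality gives $\tau(X,E')\doteq\bar f'/\bar f$.

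The local system is trivialized over $\partial M\times I$. Hence $E^P$ and $E'^P$ are subcomplexes of isomorphic cones $X^P$, with quotients $C_*(X,E)$ and $C_*(X,E')$. By Lemma \ref{lemma:torsion}, either $\nabla_F(P)$ and $\nabla_{F'}(P)$ both vanish, and we are done, or both are non-zero and
$$
f\bar f\;\nabla_F(P)=u\,f'\bar f'\;\nabla_{F'}(P)
$$
for a signed monomial $u$ in the $t_k^{\pm1/2}$. It remains to show that $u=1$.

Write $\mathbf i=\sqrt{-1}$, and substitute for the $t_k^{1/2}$ algebraically independent numbers $e^{\mathbf i\theta_k}$ with $0<\theta_k<\pi$. Their squares form a point $\omega\in\Tt_!$. By the proof of Lemma \ref{lemma:dictionary}, $P_{\mathbf s}$ is a Lagrangian for all $\mathbf s$ in a translate of the space of Hermitian matrices. This translate is Zariski dense, so we can choose $\mathbf s$ in it such that both sides remain non-zero. Now (4.a) is the matrix of $h_P$, and its determinant has sign $\mathbf i^{\,n-\sigma}$, where $\sigma=\sigma_F(\omega,P)$. Each $z_k$ is a positive multiple of $\mathbf i$, and $\sum_k(c_k-\chi(F_k))=c+n-1$. Therefore $\nabla_F(P)$ becomes a positive multiple of
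$$
\mathbf i^{\,2n+c-\ell}\;\mathbf i^{\,c+n-1}\;\mathbf i^{\,n-\sigma}=\mathbf i^{\,\ell-1-\sigma}.
$$
The linking numbers, and so $\ell$, are the same for $L$ and $L'$. So is $\sigma$, by Corollary \ref{cor:conc}. Thus $u$ takes a positive value, which must be $1$. By algebraic independence, $u=1$.
\end{proof}

In particular, suppose that $H_2(M;\Zz)=0$. Then the quotients $\Omega_{F,\psi}/\Omega_{F,\psi'}$, where defined, are concordance invariants of $L$. So are the degrees of the polynomials of \cite[Section 3.3]{CT} in the additional variables.

\section{The case of several boundary components}\label{sec:boundary}

\subsection{Changing the class}
Let $M$ be arbitrary again. Fix a color $i$ and a component $\Sigma$ of $\partial M$. Push a copy of $\Sigma$, with its boundary orientation, slightly into $M$, and join it to $F_i$ by a tube. This can be done compatibly with the orientations because $M\setminus F$ is connected. We obtain a C-complex $F^+$ whose class differs from that of $F$ by $[\Sigma]$ in color $i$. Let $T$ be the isometry of $H_1(\partial M)$ which is multiplication by $\omega_i$ on $H_1(\Sigma)$ and the identity on the other components. We call a subspace of $H_1(\partial M)$ \emph{split} if it is a direct sum of subspaces, one for each component of $\partial M$.

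\begin{thm}\label{thm:change}
For every $\omega\in\Tt$ and every Lagrangian $P$,
$$
\sigma_{F^+}(\omega,P)=\sigma_F(\omega,TP)+\kappa,\qquad\eta_{F^+}(\omega,P)=\eta_F(\omega,TP).
$$
Here $\kappa$ is independent of $L$ and $F$. It is the signature of the form
$$
(x,y)\mapsto x\cdot\big(w-(1-\omega_i)^{-1}y\big)
$$
on the space of classes in $H_1(\Sigma)$ homologous in $M$ to an element of $P$, where $w\in P$ is homologous to $y$. If $P$ is split, then $TP=P$ and $\kappa=0$.
\end{thm}
\begin{proof}
Set $p=(1-\omega_i)^{-1}$. We have $H_1(F^+)=H\oplus H_1(\Sigma)$ and $\DD_{F^+}=\DD_F\oplus H_1(\Sigma)$, where $(B,y)$ stands for the sum of $B$ and the cylinder joining $y$ to its parallel copy. The boundary of $(B,y)$ is $(b_B,y)-w$ with $w=w_B+y$. The push-off of $x\in H_1(\Sigma)$ is $p$ times an outer copy plus $\bar p=1-p$ times an inner copy, and only the outer copy meets the cylinder. By (1.a),
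\begin{equation}\tag{5.a}
j(a,x)\cdot(B,y)=ja\cdot B+x\cdot(w-py).
\end{equation}
The last term vanishes for all $x$ if and only if $w_B=Tw$. This means that $(B,y)$ equals $\Phi(B)=(B,T^{-1}w_B-w_B)$. The formula for the nullity now follows from Lemma \ref{lemma:nullity}.

Let $\DD^+\subset\DD_{F^+}$ be defined by $w\in P$, and $\DD\subset\DD_F$ by $w_B\in TP$. Pull back the Hermitian forms of $(F^+,P)$ and $(F,TP)$ to these spaces; this does not change their signatures. By (5.a), $\Phi\colon\DD\to\DD^+$ preserves the forms. Its image is orthogonal to the subspace $\mathcal Y\subset\DD^+$ defined by $b_B=0$, which has signature $\kappa$. Put $Z=\Phi(\DD\cap H_2(M,\partial M))$. By (5.a) and (1.c),
$$
Z^\perp=\{(B,y)\in\DD^+: db_B\in U_{TP}\}=\Phi(\DD)+\mathcal Y\supset Z.
$$
A Hermitian form has the same signature as its restriction to the orthogonal of an isotropic subspace. This gives the formula for the signature.

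If $P$ is split, then $P\cap H_1(\Sigma)$ is a Lagrangian of $H_1(\Sigma)$. For $y$ in it we may take $w=y$, and the form defining $\kappa$ has the value $\bar p\,(x\cdot y)$. So $P\cap H_1(\Sigma)$ is its own orthogonal for this form, and $\kappa=0$.
\end{proof}

In a quasi-cylinder, the components of $\partial M$ generate $H_2(M;\Zz)$. The theorem then computes the signatures for all classes from those for any one class. Together with Theorem \ref{thm:main} and Corollary \ref{cor:conc}, it gives the following.

\begin{cor}
Let $M$ be any compact quasi-cylinder and let $P$ be a split Lagrangian. For all $\omega\in\Tt$, the numbers $\sigma_F(\omega,P)$ and $\eta_F(\omega,P)$ are isotopy invariants of the colored link alone. They satisfy Theorem \ref{thm:main} with no compatibility assumption. In particular, they are concordance invariants for $\omega\in\Tt_!$.\qed
\end{cor}

\subsection{Remark}
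The Conway function behaves similarly. Work over $\Ff$, with $\omega_i$ replaced by $t_i$, and suppose that $P$ and $TP$ are complements of $\LL$. For $y\in H_1(\Sigma;\Ff)$, let $\pi(y)$ be the $\Sigma$-component of the element of $P$ homologous to $y$. Applied in the second variable, the unipotent change of basis given by $\Phi$ makes the matrix of (5.a) block triangular. Hence, if $\Sigma$ has genus $g$,
$$
\nabla_{F^+}(P)=z_i^{2g}\det(\pi-p)\,\nabla_F(TP).
$$
If $P$ is split, then $\pi$ is a projection of some rank $k$, and the factor equals $t_i^{k-g}$. So $\nabla_F(P)$ is then a link invariant up to a monomial. The polynomial of \cite[Section 8.4]{CT} corresponds to $\mu=1$, two boundary components and $P=H_1(\Sigma;\Ff)$.

\subsection{Example}
Let $M=\Sigma\times I$ with $\Sigma$ closed, and $\mu=1$. For $\zeta\in S^1$, consider the Lagrangian $P_\zeta=\{(x\times1)-\zeta(x\times0):x\in H_1(\Sigma)\}$. Lemma \ref{lemma:dictionary} with $U=V_\Cc$ and $\psi=0$ gives $P_\omega$ for $V=H_1(\Sigma\times0;\Rr)$ and $P_{\bar\omega}$ for $V=H_1(\Sigma\times1;\Rr)$. The corresponding signatures are the two directed signatures of \cite{BCG}.

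For the component $\Sigma\times1$ we have $TP_\zeta=P_{\zeta\bar\omega}$. The form defining $\kappa$ is an imaginary multiple of the intersection form if $\zeta\ne1$, and its domain is zero if $\zeta=1$. So $\kappa=0$. If $F^k$ is a Seifert surface in the class $[F]+k[\Sigma\times1]$, we get
$$
\sigma_{F^k}(\omega,P_\zeta)=\sigma_F(\omega,P_{\zeta\omega^{-k}}).
$$
Thus the directed signatures of all Seifert surfaces of a link are the restrictions of one function of $(\omega,\zeta)$ to the curves $\zeta=\omega^k$, $k\in\Zz$.

\section{Realization of polynomials}\label{sec:real}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with non-empty boundary. Take $M=\Sigma\times I$ and $V=H_1(\Sigma\times0;\Zz)$, and let $\varphi$ be the intersection form of $\partial M$ restricted to $V$. A homologically trivial knot $K$ with Seifert surface $F$ has the invariant $\Delta_K(t,s)=\Delta_{F,s\varphi}$. Cimasoni and Turaev ask whether conditions (i)--(iii) of Theorem \ref{thm:real} below characterize these polynomials. Realization results on surfaces of unrestricted genus can be found in \cite{BCG}.

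Set $z=t^{1/2}-t^{-1/2}$ and $u=t^{-1/2}s$, and extend the involution by $\bar u=u$, that is, $\bar s=st^{-1}$. A star denotes the conjugate transpose. The first step is a version of Higman's linearization trick.

\begin{lemma}\label{lemma:linear}
Let $B=-B^*$ be a square matrix with entries in $t^{1/2}\Zz[t^{\pm1}]$, and let $\Psi$ be a skew-symmetric integral matrix of the same size and of rank at most $2g$. If $\Delta=\det(B+u\Psi)$ takes the value $1$ at $t^{1/2}=1$, $s=-1$, then $\Delta=\Delta_K$ for some homologically trivial knot $K$ in $M$.
\end{lemma}
\begin{proof}
Suppose that the largest exponent of $t$ in $B$ is $k+\frac12$ with $k\ge1$. Write $B=B_0+t^{k+1/2}A-t^{-k-1/2}A^T$, where $A$ is integral and $B_0$ has smaller exponents. Replace $B$ by the skew-Hermitian matrix
$$
\begin{pmatrix}
B_0&-t^{k-1/2}A&t^{-1/2}\mathbf 1\\
t^{1/2-k}A^T&0&t^{1/2}\mathbf 1\\
-t^{1/2}\mathbf 1&-t^{-1/2}\mathbf 1&0
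\end{pmatrix},
$$
where $\mathbf 1$ is the identity matrix, and extend $\Psi$ by zeros. The submatrix formed by the four lower right blocks has determinant $1$, and its Schur complement is $B$. So $\Delta$ is unchanged, and the largest exponent has decreased. By induction, we may assume that $B=t^{1/2}\Theta-t^{-1/2}\Theta^T$ with $\Theta$ integral.

The skew-symmetric matrix $J=\Theta-\Theta^T-\Psi$ has determinant $1$. After a change of basis, it is the intersection matrix of a disc with bands $F$ having connected boundary. The normal form of integral skew-symmetric matrices and the inequality $\rk\Psi\le2g$ provide a homomorphism $d\colon H_1(F;\Zz)\to V$ which pulls $\varphi$ back to $\Psi$. Embed $F$ in $M$ so as to induce $d$. By \cite[Lemma 2.1]{CT}, its Seifert matrix $\Theta_1$ satisfies $\Theta_1-\Theta_1^T=J+\Psi$. So $\Theta-\Theta_1$ is symmetric. Inserting full twists in the bands and passing bands through one another changes $\Theta_1$ by any prescribed symmetric integral matrix, without changing $d$. We can therefore achieve $\Theta_1=\Theta$, and we take $K=\partial F$.
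\end{proof}

\begin{thm}\label{thm:real}
A polynomial $\Delta\in\Zz[t^{\pm1},s]$ equals $\Delta_K$ for some homologically trivial knot $K\subset\Sigma\times I$ if and only if
\begin{itemize}
\item[(i)] $\Delta(t^{-1},st^{-1})=\Delta(t,s)$;
\item[(ii)] $\Delta(1,-1)=1$;
\item[(iii)] $\deg_s\Delta\le2g$;
\item[(iv)] $\Delta(1,s)$ is a square in $\Zz[s]$.
\end{itemize}
\end{thm}
\begin{proof}
The necessity of (i)--(iii) is in \cite[Section 3.4]{CT}. Condition (iv) is necessary because $\Delta_K(1,s)=\det(\Theta-\Theta^T+s\Psi)$ is the square of a Pfaffian.

Conversely, write $\Delta(1,s)=q^2$ with $q=q_0+q_1s+\dots+q_gs^g$; by (ii), $q\neq0$. Expand $\Delta-q\bar q=\sum_{k=0}^{2g}\rho_ku^k$. Each $\rho_k$ lies in $t^{k/2}\Zz[t^{\pm1}]$, is fixed by the involution, and vanishes at $t^{1/2}=1$. So $\rho_k/z$ lies in $t^{(k+1)/2}\Zz[t^{\pm1}]$. It changes sign under the involution, and hence vanishes at $t^{1/2}=1$ as well. Therefore $\rho_k=z^2r_k$ with $r_k=\bar r_k\in t^{k/2}\Zz[t^{\pm1}]$.

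Define a tridiagonal Hermitian matrix $\Xi=(\Xi_{kl})_{0\le k,l\le g}$ over $\Zz[t^{\pm1}]$ by $\Xi_{kk}=r_{2k}$ and $\Xi_{k,k+1}=t^{-1/2}r^+_{2k+1}$, where $r^+$ is the part of $r$ with positive exponents. For the column $x=(1,s,\dots,s^g)^T$, we have
$$
x^*\Xi x=\sum_{k,l}\Xi_{kl}\,t^{(l-k)/2}u^{k+l}=\sum_kr_ku^k .
$$
Let $e_0,\dots,e_g$ be the standard basis of columns. Let $Y$ be the square matrix whose $k$-th row is $(se_k-e_{k+1})^T$ for $0\le k<g$ and whose last row is $(q_0,\dots,q_g)$. Then $Yx=qe_g$ and $\det Y=\pm q$. Consider
$$
\mathcal A=\begin{pmatrix}z\,e_ge_g^T&t^{-1/2}Y\\-t^{1/2}Y^*&z\,\Xi\end{pmatrix}.
$$
It has the form $B+u\Psi$ of Lemma \ref{lemma:linear}, with $\rk\Psi=2g$. If its upper left block is replaced by zero, we get a matrix of determinant $q\bar q$ whose inverse has upper left block $z(Y^*)^{-1}\Xi Y^{-1}$. The formula for the determinant of a rank one perturbation gives
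$$
\det\mathcal A=q\bar q\,\big(1+z^2e_g^T(Y^*)^{-1}\Xi Y^{-1}e_g\big)=q\bar q+z^2x^*\Xi x=\Delta .
$$
By (ii) and Lemma \ref{lemma:linear}, $\Delta$ is realized.
\end{proof}

For every $g\ge1$, the polynomial $2t^{-1}s^2-1$ satisfies (i)--(iii) but not (iv). So the question of \cite[Section 3.4]{CT} has a negative answer, and (iv) is the only missing condition.

\end{document}
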